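# Where self-interactions (provably) destabilize Proca-Higgs stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the radial stability of Proca-Higgs stars analytically, in full general relativity. For all couplings and frequencies, we prove that fundamental stars have no oscillatory radial instability and are unstable wherever the mass increases with the frequency. For frequencies above a coupling-independent threshold, we construct the stars and prove that, at small gravitational coupling, strengthening the self-interaction first destroys and then restores stability. This pattern had only been seen numerically. We identify a mechanism for it and locate both edges of the unstable band up to constant factors. For an open set of couplings we also prove that the first mass maximum is exactly the onset of instability.

## I. Introduction

Proca stars are self-gravitating solitons of a massive complex vector field [1]. Giving this field a self-interaction potential can spoil hyperbolicity [2]. The Einstein-Proca-Higgs model [3] avoids the problem by generating both the mass and the self-interaction from a real scalar. It has a gravitational coupling $\alpha$ and a Higgs coupling $\lambda$, and the vector self-interaction grows as $\lambda$ decreases.

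Brito, Herdeiro, Sanchis-Gual, Costa Filho and Zilhão [4] evolved spherical stars of this model at frequency $\omega=0.95$. They found stability for large and small $\lambda$, but instabilities for $\lambda$ of order one. These occurred on the *candidate stable branch*, between $\omega=1$ and the mass maximum. Their cause was left open.

Related work treats limits of the model. Radial spectra of free Proca stars were computed in [5]. Nonrelativistic stars with contact interactions were studied, largely numerically, in [6], and the Newtonian and relativistic regimes were compared in [7]. The closest theorem is due to Chávez Nambo and Sarbach [8]. It gives existence and radial stability in Newtonian gravity without self-interactions. For scalar stars, Chavanis [9] used a Gaussian ansatz to show that attraction produces a maximum mass, and that higher-order terms can restore stability.

Here we prove results for the relativistic model. There are constants $\omega_0<1$ and $C$, independent of the couplings, such that for $\omega_0\le\omega<1$ stars exist with the following behavior.

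| Higgs coupling | Linear radial dynamics |
|---|---|
| $\lambda\ge C(1-\omega^2)/\alpha^2$ | stable |
| $C(1-\omega^2)\le\lambda\le(1-\omega^2)/(C\alpha^2)$ | exactly one growing mode |
| $0\le\lambda\le(1-\omega^2)/C$ | stable |

For small $\alpha$ and $\lambda\alpha^2$ we further show that no growing mode appears anywhere on the candidate stable branch. The key step is a nodal argument that excludes zero modes not associated with an extremum of the mass. The constants are not explicit, so we do not claim that these two results reach $\omega=0.95$. Theorem 1 below does apply there.

Our framework draws on the analysis of scalar stars in [10], the classical slope criterion [11], separable Hamiltonian methods for fluid stars [12], and the continuation of Newtonian solitons to general relativity [13].

Section II presents the model and its weak-field limit. Section III develops the perturbation theory, Section IV applies it, and Section V compares the outcome with [4]. An appendix proves convergence to the weak-field limit.

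## II. The Einstein-Proca-Higgs model

### A. Action and equations of motion

In units of the Higgs expectation value, the Lagrangian is

$$
\frac{R}{4\alpha^2}-\frac14F_{\mu\nu}\bar F^{\mu\nu}-\frac12\phi^2A_\mu\bar A^\mu-\frac12(\partial\phi)^2-U,\qquad U=\frac\lambda4(\phi^2-1)^2,
$$

with $\alpha>0$ and $\lambda\ge0$. We take

$$
ds^2=-\sigma^2N\,dt^2+\frac{dr^2}{N}+r^2d\Omega^2,\qquad N=1-\frac{2\alpha^2m}{r},\qquad S:=\sigma N,
$$

with $m(t,0)=0$ and $\sigma(t,\infty)=1$. Define $q=r^2F_{tr}/\sigma$, $p=-A_r$ and $\Pi=r^2\dot\phi/S$. The Gauss constraint gives $A_t=-Sq'/(r^2\phi^2)$. The other matter equations are

$$
\begin{aligned}
\dot q&=Sr^2\phi^2p,&\dot p&=\Big(\frac{Sq'}{r^2\phi^2}\Big)'-\frac{\sigma q}{r^2},\\
\dot\phi&=\frac{S\Pi}{r^2},&\dot\Pi&=(Sr^2\phi')'-\sigma r^2U_\phi-Sr^2\phi|p|^2+\frac{S|q'|^2}{r^2\phi^3}.
\end{aligned}\tag{1}
$$

The $tt$ and $rr$ Einstein equations read

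$$
m'=Ne+V,\qquad \sigma'=2\alpha^2\sigma e/r,\tag{2}
$$

$$
2e=r^2\phi^2|p|^2+\frac{|q'|^2}{r^2\phi^2}+\frac{\Pi^2}{r^2}+r^2\phi'^2,\qquad V=\frac{|q|^2}{2r^2}+r^2U .
$$

The remaining ones follow from the Bianchi identity and regularity at the center. Up to a factor $4\pi$, the ADM mass and Noether charge are $M=m(\infty)$ and $Q=-\mathrm{Im}\int\bar qp\,dr$.

### B. Ansatz, boundary conditions and solutions

A star has fields $e^{-i\omega t}q(r)$, $p=-ie^{-i\omega t}g(r)$ and $\phi(r)$, with real profiles and $0<\omega<1$. Then

$$
g=\frac{\omega q}{Sr^2\phi^2},\qquad\Big(\frac{Sq'}{r^2\phi^2}\Big)'+\omega g-\frac{\sigma q}{r^2}=0.\tag{3}
$$

We require a regular center, so $q=O(r^3)$, and $N,\phi>0$. At infinity $q$ and $q'$ decay exponentially, while $\phi-1=O(r^{-1})$ and $\phi'=O(r^{-2})$, with exponential decay if $\lambda>0$.

The star is *fundamental* if $q>0$ for $r>0$. A *branch* is a family of fundamental stars at fixed couplings that is $C^1$ in $\omega$. This is understood in the energy norm (8) below and in the supremum norms of $q/r^2$, $q'/r^2$, $\phi$ and $\phi'$.

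### C. Effective theory

The useful parameters are

$$
\kappa^2=1-\omega^2,\qquad\theta=\frac{\kappa^2}{\kappa^2+2\lambda},\qquad\beta=\frac{\theta}{\theta+\alpha^2}.\tag{4}
$$

Here $\theta$ compares the range of the Higgs force with the size of the star, and $\beta$ measures the strength of that force relative to gravity. Set

$$
x=\kappa r,\qquad q=\frac{\mathcal A}{\kappa}x^2D,\qquad\phi=1+\kappa^2\beta\psi,\qquad\mathcal A^2=\frac{\kappa^2}{\theta+\alpha^2}.\tag{5}
$$

We regard $D$ as a radial vector field on $\mathbb R^3$. The Appendix shows that, as $\kappa\to0$, the equations tend uniformly in $(\theta,\beta)$ to

$$
(-\Delta+1+2\Phi)D=0,\qquad\Phi=-[(1-\beta)G+\beta R_\theta]\rho,\qquad\rho=D^2,\tag{6}
$$

where $G=(-\Delta)^{-1}$ and $R_\theta=(1-\theta-\theta\Delta)^{-1}$. The Higgs force is a contact attraction at $\theta=0$ and a second Newtonian force at $\theta=1$.

Integrals without a displayed measure use $x^2dx$. Define

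$$
T=\int(\operatorname{div}D)^2,\qquad\mathcal N=\int\rho,\qquad W=\int\rho\,G\rho,\qquad J=\int\rho^2 .
$$

At $\theta=0$, solutions of (6) are the critical points of $f=T+\mathcal N-(1-\beta)W-\beta J$. For any $\theta$, the linearization of (6) has the quadratic form

$$
\Lambda[v]=\int(\operatorname{div}v)^2+(1+2\Phi)v^2-\delta\rho\,[(1-\beta)G+\beta R_\theta]\,\delta\rho,\qquad\delta\rho=2Dv,\tag{7}
$$

on radial fields $v\in H^1$. Note that $\Lambda[D]<0$.

The *index* of a form is the largest dimension of a subspace on which it is negative definite. We call a form *simple* if it has index one and no kernel.

## III. Linear perturbations – framework

### A. Hamiltonian formalism and basic equations

Equations (2) determine the metric from the matter, as for scalar fields [14]. Expanding them to first and second order gives

$$
(\sigma m_1)'=Se_1+\sigma V_1,\qquad(\sigma m_2)'=Se_2+\sigma V_2-2\alpha^2\sigma m_1e_1/r .
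$$

The first relation shows that (1) are Hamilton's equations for $M$. Stars are critical points of $M-\omega Q$, so $\delta M=\omega\,\delta Q$.

Write the perturbed fields as $e^{-i\omega t}(q+a+ib)$, $e^{-i\omega t}[z-i(g+w)]$ and $\phi+h$. The triples $X=(a,w,h)$ and $Y=(z,b,\Pi)$ are canonically conjugate. Their energy norms are

$$
\begin{aligned}
\|X\|^2&=\int\Big[\frac{a'^2+a^2}{r^2}+r^2(w^2+h'^2+\lambda h^2)\Big]dr,\\
\|Y\|^2&=\int\Big[\frac{b'^2+b^2+\Pi^2}{r^2}+r^2z^2\Big]dr,
\end{aligned}\tag{8}
$$

and we work in the corresponding completions of $C_c^\infty(0,\infty)$. The first-order quantities depend on $X$ alone:

$$
e_1=r^2(\phi^2gw+\phi g^2h+\phi'h')+\frac{q'a'}{r^2\phi^2}-\frac{q'^2h}{r^2\phi^3},\qquad V_1=\frac{qa}{r^2}+r^2U_\phi h,
$$

$$
\delta Q=n(\infty),\qquad n(r)=\int_0^r(ga+qw)\,dr .
$$

The quadratic part of $M-\omega Q$ therefore splits as $\frac12K[Y]+\frac12L[X]$, and the linearized equations are

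$$
\dot X=KY,\qquad\dot Y=-LX .
$$

Completing squares with the help of (3), and setting $\tilde w=w-ga/q+2gh/\phi$, we obtain

$$
K[Y]=\int S\Big\{r^2\phi^2\Big(z-\frac{gb}{q}\Big)^2+\frac{q^2}{r^2\phi^2}\Big[\Big(\frac bq\Big)'\Big]^2+\frac{\Pi^2}{r^2}\Big\}dr,\tag{9}
$$

$$
\begin{aligned}
L[X]=\int\Big\{&Sr^2\phi^2\tilde w^2+\frac{Sa'^2}{r^2\phi^2}+\Big(\sigma-\frac{\omega^2}{S\phi^2}\Big)\frac{a^2}{r^2}+Sr^2h'^2+\sigma r^2U_{\phi\phi}h^2\\
&+\frac{4h}{\phi}\Big(\omega ga-\frac{Sq'a'}{r^2\phi^2}\Big)-\frac{3h^2}{\phi^2}\Big(\omega gq-\frac{Sq'^2}{r^2\phi^2}\Big)-\frac{4\alpha^2\sigma m_1e_1}{r}\Big\}dr .
\end{aligned}\tag{10}
$$

Thus $K\ge0$, and its kernel is spanned by the phase rotation $Y_0=(g,q,0)$.

Both forms are coercive up to a compact form. For the local terms this follows from Rellich's theorem, the decay of the background, and the limit $\sigma-\omega^2/(S\phi^2)\to\kappa^2>0$. For the last term of (10), each $m_1(r)$ is a linear functional of $X$ with norm $O(\min(1,r^{3/2}))$. By dominated convergence, $X\mapsto m_1/r^2$ is compact into $L^2(\mathbb R^3)$, while $X\mapsto e_1/r$ is bounded into that space.

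### B. Energy and stability

We call a star *stable* if $L$ is positive definite, and hence coercive, on $\delta Q=0$. Conservation of $K+L$ then bounds every charge-preserving linear perturbation for all time, up to a phase rotation.

**Theorem 1.** *The following hold for fundamental stars with any $\alpha>0$, $\lambda\ge0$ and $0<\omega<1$.*

1. *Every finite-energy radial mode $e^{\gamma t}(X,Y)$ has real $\gamma^2$. The number of growing modes is the index of $L$ on $\delta Q=0$.*
2. *A star on a branch with $dM/d\omega>0$ has a growing mode. If $L$ is simple, the star is stable when $dM/d\omega<0$, has no growing mode when $dM/d\omega=0$, and has exactly one when $dM/d\omega>0$.*
3. *Suppose $dM/d\omega<0$ along a branch joining a stable star to one that is not stable. Then some star on it admits a nonzero static linear deformation with $\delta\omega=\delta M=\delta Q=0$.*

*Proof.* (1) The equation $\dot X=KY$ is equivalent to

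$$
\dot a=Sr^2\phi^2\Big(z-\frac{gb}q\Big),\qquad\dot n=-\frac{Sq^2}{r^2\phi^2}\Big(\frac bq\Big)',\qquad\dot h=\frac{S\Pi}{r^2}.
$$

Hence $K[Y]=I[\dot X]$, where

$$
I[X]=\int\frac1S\Big[\frac{a^2}{r^2\phi^2}+\frac{r^2\phi^2n^2}{q^2}+r^2h^2\Big]dr .
$$

Let $\mathcal D$ consist of the finite-energy $X$ with $I[X]<\infty$. It lies in $\{\delta Q=0\}$ and contains all compactly supported elements of that space, so it is dense there. A mode with $\gamma\ne0$ has $X\in\mathcal D$ and satisfies

$$
L(X,Z)=-\gamma^2I(X,Z)\qquad\text{for all }Z\in\mathcal D.\tag{11}
$$

Taking $Z=\bar X$ shows that $\gamma^2$ is real.

Conversely, let $X$ solve (11). The canonical pairing obeys $\langle X,Y\rangle^2\le I[X]K[Y]$, so $KY=\gamma X$ has a finite-energy solution. Then $\gamma Y+LX$ annihilates $\mathcal D$. It is therefore a multiple of $Y_0$, which we absorb into $Y$ to obtain a mode.

A bounded sequence with $I\to0$ tends weakly to zero. So, for each $s>0$, the compact part of $L$ is bounded by $s\|X\|^2+C_sI[X]$. Thus $L$ is closed and bounded below relative to $I$, and (11) is a self-adjoint eigenvalue problem. The min-max principle gives the count.

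(2) Take $X_s=(q,g,0)$. The local terms of (10) integrate to zero by (3), and $e_1,m_1>0$. Hence $L[X_s]<0$.

Let $X_\omega$ be the tangent to the branch and $Q_\omega=dQ/d\omega=\omega^{-1}dM/d\omega$. Differentiating the critical point condition gives $L(X_\omega,\cdot)=\delta Q$, so $L[X_\omega]=Q_\omega$. If $Q_\omega>0$, the vector $X=X_s-2QX_\omega/Q_\omega$ has $\delta Q=0$ and

$$
L[X]=L[X_s]-4Q^2/Q_\omega<0 .
$$

If $L$ is simple, it has Lorentzian signature, and $\{\delta Q=0\}$ is the $L$-orthogonal complement of $X_\omega$. This complement is positive definite, nonnegative or of index one according as $L[X_\omega]$ is negative, zero or positive.

(3) At a stable star $L$ is simple, since it is positive on a hyperplane and $L[X_s]<0$. If it never acquired a kernel it would remain simple, and all the stars would be stable by part 2. A kernel element $X$ has $\delta Q=L(X_\omega,X)=0$, and so $\delta M=0$. ∎

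To decide when $L$ is simple we use the following result, proved in the Appendix.

**Proposition 1.** *Let a compact set $\Gamma\subset[0,1]^2$ carry a continuous family of positive solutions of (6) with $\Lambda$ simple. There is $\varepsilon>0$ such that fundamental stars with $L$ simple exist whenever $\kappa\le\varepsilon$ and $(\theta,\beta)$ lies within $\varepsilon$ of $\Gamma$. They form branches, and*

$$
M=\frac{\kappa\,[\mathcal N+O(\kappa^2)]}{\theta+\alpha^2},\tag{12}
$$

*with $\mathcal N$ bounded above and away from zero. Suppose that on a compact $\Gamma'\subset\Gamma$ the restriction of $\Lambda$ to $\delta\mathcal N=0$ is positive definite, or has a negative direction. Then, after reducing $\varepsilon$, the same holds for $L$ on $\delta Q=0$ within $\varepsilon$ of $\Gamma'$.*

### C. Excluding zero modes

**Lemma 1.** *Let $D>0$ solve (6) with $\theta=0$ and $0\le\beta<1$. If $\Lambda\ge0$ on $\delta\mathcal N=0$, then $\Lambda$ is simple.*

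*Proof.* The index is one because $\Lambda[D]<0$. Suppose $v\ne0$ lies in the kernel. Then $\delta\mathcal N[v]=0$, since otherwise some $D-cv$ would be a negative direction with $\delta\mathcal N=0$. Put

$$
n(x)=\int_0^x\delta\rho\,s^2ds,\qquad\Psi(x)=\int_x^\infty\delta\rho\,s\,ds,
$$

so that $n(0)=n(\infty)=0$.

*Step 1: $n$ changes sign.* We use $\delta f=0$, together with the vanishing of $\Lambda(v,\cdot)$ on the generators $D$ and $\frac32D+xD'$ of amplitude scalings and dilations. With $E_1=(1-\beta)\delta W$ and $E_2=\beta\,\delta J$, these give

$$
\delta T=E_1+E_2,\qquad\delta T=2E_1+2E_2,\qquad2\delta T=E_1+3E_2 .
$$

Hence $E_1=0$. On the other hand,

$$
\delta W=2\int_0^\infty\frac{n(x)}{x^2}\Big(\int_0^x\rho\,s^2ds\Big)dx,
$$

so $n$ takes both signs.

*Step 2: cutting at zeros.* The function $v$ is analytic for $x>0$, so its zeros are isolated. For a zero $x_j$, let $v_j=v\,1_{x>x_j}\in H^1$, $n_j=n(x_j)$ and $\Psi_j=\Psi(x_j)$. Only gravity couples fields with disjoint supports. Newton's shell theorem therefore gives, for $x_j\le x_k$,

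$$
\Lambda(v_j,v_k)=-\Lambda(v-v_j,v_k)=(1-\beta)\,n_j\Psi_k.\tag{13}
$$

Since $n(\infty)=0$, we have $|n_j\Psi_j|\le4\mathcal N\|v_j\|_2^2/x_j$. But (7) gives $\Lambda[v_j]\ge\frac12\|v_j\|_2^2$ when $x_j$ is large. So $v$ has a last zero, and we may assume that $n>0$ near infinity.

*Step 3: a negative direction.* Let $x_*=\sup\{x:n(x)<0\}$. Let $x_1<x_*<x_2$ be the nearest zeros of $v$ on either side, which exist by Rolle's theorem. Then $n$ increases on $[x_1,x_2]$, with $n_1<0<n_2$, and $n\ge0$ beyond $x_2$. It follows that

$$
\Psi_2=-\frac{n_2}{x_2}+\int_{x_2}^\infty\frac{n}{s^2}\,ds>-\frac{n_2}{x_2},\qquad\Psi_1>\Psi_2+\frac{n_2-n_1}{x_2}>-\frac{n_1}{x_2}.
$$

Thus $\Psi_1/n_1<-1/x_2<\Psi_2/n_2$. The field $Z=v_1/n_1-v_2/n_2$ has $\delta\mathcal N=0$, and (13) yields

$$
\Lambda[Z]=(1-\beta)\Big(\frac{\Psi_1}{n_1}-\frac{\Psi_2}{n_2}\Big)<0 .
$$

This contradicts the hypothesis. ∎

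## IV. Existence and stability

### A. Proca-Higgs stars in the Proca limit

At $\beta=0$, Eq. (6) is the Schrödinger-Poisson system for every $\theta$. By Theorem 3 of [8], with angular momentum one and no external potential, $T-W$ has a minimizer among radial fields of given $\mathcal N$, and its Lagrange multiplier is negative. Taking the modulus of its profile and rescaling gives a solution $D_0$ of (6), which is positive by ODE uniqueness. Minimality implies $\Lambda\ge0$ on $\delta\mathcal N=0$, so $\Lambda$ is simple by Lemma 1.

The field $k^2D_0(kx)$ solves (6) with $1$ replaced by $k^2$, and has particle number $k\mathcal N$. Its derivative $v$ at $k=1$ therefore satisfies $\Lambda(v,\cdot)=-\delta\mathcal N$ and $\Lambda[v]=-\mathcal N<0$. Hence $\Lambda$ is positive definite on $\delta\mathcal N=0$.

### B. Proca-Higgs stars with relevant self-interactions

#### 1. Stable stars

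At $\theta=1$ we have $R_1=G$, and $\beta$ drops out of (6) and (7). The same $D_0$ is a solution, with the same form $\Lambda$, however strong the Higgs force is relative to gravity.

At $\theta=0$, the solution can be followed until it loses stability.

**Lemma 2.** *There is $\beta_1\in(0,1)$ such that $D_0$ extends to a smooth family of positive solutions on $\theta=0$, $0\le\beta\le\beta_1$, with $\Lambda$ simple. At $\beta_1$, $\Lambda$ has a negative direction with $\delta\mathcal N=0$.*

*Proof.* The implicit function theorem gives a maximal family with $\Lambda$ simple on an interval $[0,\beta_*)$, with $\beta_*\le1$. Positivity persists because $D$ remains the isolated ground state of $-\Delta+1+2\Phi$ on radial fields. Suppose that $\Lambda\ge0$ on $\delta\mathcal N=0$ throughout.

Stationarity of $f$ under amplitude scaling gives

$$
T+\mathcal N=2f=2(1-\beta)W+2\beta J .
$$

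The dilation $D\to s^{3/2}D(sx)$ preserves $\mathcal N$ and multiplies $T,W,J$ by $s^2,s,s^3$. Its first and second derivatives give

$$
2\Lambda[\tfrac32D+xD']=(1-\beta)W-3\beta J.\tag{14}
$$

Also $df/d\beta=W-J\le f/(1-\beta)$, so $(1-\beta)f$ does not increase. Thus $\tilde D=\sqrt{1-\beta}\,D$ is bounded in $H^1$.

Put $\tau=\beta/(1-\beta)$. Our supposition and (14) give $3\tau\tilde J\le\tilde W$, and so

$$
\tilde T+\tilde{\mathcal N}\le\tfrac83\tilde W\le\mathrm{const}\,(\tilde T+\tilde{\mathcal N})^2 .
$$

Hence $\tilde W$ is bounded away from zero. So is $\tilde J$, because the Hardy-Littlewood-Sobolev and Hölder inequalities give $\tilde W\le\mathrm{const}\,\tilde{\mathcal N}^{4/3}\tilde J^{1/3}$. Therefore $\tau$ is bounded and $\beta_*<1$.

Radial $H^1$ fields embed compactly in $L^{12/5}\cap L^4$ [15]. By this and elliptic regularity, a subsequence converges to a positive solution at $\beta_*$, for which $\Lambda\ge0$ on $\delta\mathcal N=0$. Lemma 1 makes $\Lambda$ simple there. The family then extends past $\beta_*$, a contradiction. ∎

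#### 2. An unstable model

**Lemma 3.** *At $(\theta,\beta)=(0,1)$ there is a positive solution for which $\Lambda$ is simple and has a negative direction with $\delta\mathcal N=0$.*

*Proof.* Minimize $T+\mathcal N$ at fixed $J$, using the same compact embedding, and rescale the amplitude. This gives a positive solution of index one. Equation (14) supplies the negative direction.

To exclude a kernel we use a generalized Pohozaev identity, following the method of [16]. For $u=xD$, the equation and its linearized operator are

$$
u''=\Big(1+\frac2{x^2}-\frac{2u^2}{x^2}\Big)u,\qquad\mathcal L=-\partial_x^2+1+\frac2{x^2}-\frac{6u^2}{x^2}.
$$

A kernel element $\eta u$ would be the second eigenfunction, so $\eta$ would change sign exactly once. Now $(u^2\eta')'=-4u^4\eta/x^2$, and $u^2\eta'$ vanishes at both ends. Hence $\eta$ is strictly monotone.

For $\zeta=x^{2/3}u'-\frac13x^{-1/3}u$, differentiation gives

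$$
\mathcal L\zeta=-Bu,\qquad B=\tfrac43x^{-7/3}\big(x^2-\tfrac{10}9\big).
$$

Pairing with $\eta u$ gives $\int Bu^2\eta\,dx=0$. Pairing with $u$ gives

$$
\int Bu^2dx=4\int\zeta u^3x^{-2}dx=\int(x^{-4/3}u^4)'dx=0 .
$$

So $\int Bu^2[\eta-\eta(\sqrt{10}/3)]\,dx=0$. This is impossible, because the integrand has one sign and vanishes at only one point. ∎

#### 3. Regions of instability

**Theorem 2.** *There are constants $\varepsilon,c>0$ and $\beta_1\in(0,1)$, independent of the couplings, such that for $\kappa\le\varepsilon$ the Einstein-Proca-Higgs equations have fundamental stars in each of the following regions.*

- **(a)** *If $\beta\le\varepsilon$ or $\theta\ge1-\varepsilon$, the star is stable.*
- **(b)** *If $\theta\le\varepsilon$ and $\beta\ge1-\varepsilon$, it has exactly one growing radial mode, with rate $\gamma\ge c\kappa^2$.*
- **(c)** *If $\theta\le\varepsilon$ and $\beta\le\beta_1$, it is stable if and only if $dM/d\omega<0$. It has a growing mode if and only if $dM/d\omega>0$, and this is the case at $\beta=\beta_1$.*

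*Proof.* The preceding subsections verify the hypotheses of Proposition 1 on

$$
\Gamma=\{\beta=0\}\cup\{\theta=1\}\cup\{\theta=0,\ \beta\le\beta_1\}\cup\{(0,1)\}.
$$

On $\delta\mathcal N=0$, the form $\Lambda$ is positive definite along the first two pieces. It has a negative direction at $(0,\beta_1)$ and at $(0,1)$. Theorem 1 now gives every claim except the bound on $\gamma$, which is derived at the end of the Appendix. ∎

By (4), parts (a) and (b) give the table of Section I, with $C=4/\varepsilon$ and $\omega_0^2=1-\varepsilon^2$. The unstable band is nonempty for $\alpha\le1/C$. For $\alpha^2\ge1/\varepsilon$, part (a) gives stability for every $\lambda$.

**Corollary.** *There is $\alpha_0>0$ such that the following holds whenever $\alpha\le\alpha_0$ and $0<\lambda\alpha^2\le\alpha_0^2$. The branch issuing from $\omega=1$ reaches a first mass maximum, at which $(1-\omega^2)/(\lambda\alpha^2)$ lies between two universal positive constants. No star before this maximum has a growing radial mode. Beyond it, one appears as soon as the mass decreases along the branch.*

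*Proof.* At fixed couplings, $\theta$ and $\beta$ increase from zero with $\kappa$. Put $\tau_1=\beta_1/(1-\beta_1)$. The value $\beta_1$ is reached at $\theta=\tau_1\alpha^2$ and $\kappa^2=2\lambda\theta/(1-\theta)$. With $\varepsilon\le\frac12$ and $\alpha_0^2=\varepsilon^2/(4\tau_1)$, the whole path lies in region (c).

By (12), $M\to0$ as $\omega\to1$, while $dM/d\omega>0$ at $\beta_1$. So $M$ has a maximum in between, and part (a) places it at $\beta\ge\varepsilon$. Part (c) gives the statements about modes. ∎

## V. Discussion and Conclusion

Self-interactions do destabilize Proca-Higgs stars, and stronger ones stabilize them again. The mechanism is the range of the Higgs force. A short-range attraction scales as the inverse cube of the radius and, by (14), destabilizes the star once it is strong enough relative to gravity. When the range exceeds the size of the star, the same force acts like gravity and supports a stable equilibrium.

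Lying below the largest mass of a theory does not protect a star. Fix $\alpha\le1/C$ and take $\lambda$ very small. By (12), the stars in the band have $M=O(\sqrt\lambda/\alpha)$. The stars with $\kappa=\varepsilon$ have lower frequency and much larger mass, and yet they are stable.

The band we have found is not, however, an explanation of the particular runs in [4]. Our unstable stars have $dM/d\omega>0$, whereas those runs were reported to lie before the mass maximum. Theorem 1 rules out an oscillatory linear instability there. Moreover, Theorem 2(a) shows that for all couplings the branch starts out stable. A radial growing mode reached while $dM/d\omega<0$ would thus require an intermediate star with a static deformation preserving $\omega$, $M$ and $Q$. The Corollary excludes such a growing mode for small $\alpha$, including the range $1\le\lambda\le3$ surveyed in [4].

This suggests a finite-amplitude or numerical origin for the collapse reported at $\alpha=0.35$, $\lambda=2$. We have not proved this, since $\alpha_0$ is not explicit. Computing the index of (10) on that background would settle the linear question.

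We have also left open the crossover values of $(\theta,\beta)$ outside Theorem 2, nonlinear stability, and non-spherical perturbations, which destabilize even free relativistic Proca stars [17].

## Appendix: Convergence to the effective theory

We prove Proposition 1. All estimates are uniform in $0<\theta\le1$ and $0\le\beta\le1$, and all $L^p$ spaces are on $\mathbb R^3$.

**Scaled equations.** Under (5), the static equations become, exactly,

$$
-\nabla\Big(\frac{S}{\phi^2}\operatorname{div}D\Big)+\frac1{\kappa^2}\Big(\sigma-\frac{\omega^2}{S\phi^2}\Big)D=0,\tag{A1}
$$

$$
\theta\operatorname{div}(S\nabla\psi)=\frac{1-\theta}2\sigma\phi(1+\phi)\psi+\frac1{\phi^3}\Big[\frac{\omega^2\rho}{S}-\kappa^2S(\operatorname{div}D)^2\Big],\tag{A2}
$$

$$
N=1-\frac{2\kappa^2(1-\beta)}x\int_0^x(N\hat e+\hat V)s^2ds,\qquad\ln\sigma=-2\kappa^2(1-\beta)\int_x^\infty\hat e\,s\,ds,\tag{A3}
$$

where

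$$
2\hat e=\frac{\omega^2\rho}{S^2\phi^2}+\frac{\kappa^2(\operatorname{div}D)^2}{\phi^2}+\kappa^2\beta\theta\psi'^2,\qquad2\hat V=\rho+\frac{\kappa^2}4\beta(1-\theta)(1+\phi)^2\psi^2 .
$$

**Spaces.** Let $\mathcal V$ be the space of radial fields with $D,\operatorname{div}D\in L^2\cap L^\infty$. Such fields are Lipschitz, since $D=x^{-2}\int_0^xs^2\operatorname{div}D\,ds$. Continuity in Proposition 1 refers to this space. For $\psi$ vanishing at infinity, put

$$
|\psi|_\theta^2=\theta\|\psi'\|_2^2+(1-\theta)\|\psi\|_2^2,\qquad\|\psi\|_\theta=|\psi|_\theta+\|\psi\|_\infty+\sqrt\theta\,\|\psi'\|_\infty .
$$

For radial sources,

$$
\begin{aligned}
\|R_\theta j\|_\theta&\lesssim\|j\|_{L^1\cap L^\infty},\\
\|(1-\theta)R_\theta j\|_\theta&\lesssim\|j\|_\infty+\sqrt{1-\theta}\,\|j\|_2,\\
\|\sqrt\theta\,R_\theta\operatorname{div}\mathbf j\|_\theta&\lesssim\|\mathbf j\|_{L^2\cap L^\infty}.
\end{aligned}\tag{A4}
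$$

The $|\cdot|_\theta$ bounds follow from the symbol $(1-\theta+\theta\xi^2)^{-1}$, which is at most $1+\xi^{-2}$. For the supremum bounds, the Yukawa kernel $k$ of $R_\theta$ satisfies

$$
\|k\|_1=(1-\theta)^{-1},\qquad\sqrt\theta\,\|\nabla k\|_1=2(1-\theta)^{-1/2}.
$$

For $\theta\ge\frac12$ it also satisfies $k\lesssim x^{-1}$ and $|\nabla k|\lesssim x^{-2}$. The remaining gradient bound follows from $\theta\nabla R_\theta\operatorname{div}\mathbf j=(1-\theta)R_\theta\mathbf j-\mathbf j$, which holds because radial fields are curl-free.

**Construction.** Take $(D,\psi)$ in a bounded set and $\kappa$ small. The densities $\hat e,\hat V$ are bounded in $L^1\cap L^\infty$, and both integral operators in (A3) map this space to $L^\infty$. A contraction therefore determines the metric, with

$$
N,\sigma=1+O(\kappa^2),\qquad\sigma^2N=1-2\kappa^2(1-\beta)G\rho+O(\kappa^4)
$$

in $L^\infty$. Equation (A2) now has the form $(1-\theta-\theta\Delta)\psi=-\rho$, plus $O(\kappa^2)$ sources of the three types in (A4). The last type has $\mathbf j=\sqrt\theta\,(S-1)\nabla\psi$. A second contraction gives $\psi=-R_\theta\rho+O(\kappa^2)$.

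Both $(1-\Delta)^{-1}$ and $(1-\Delta)^{-1}\nabla$ map radial data in $L^2\cap L^\infty$ to $\mathcal V$. So (A1) becomes

$$
D+2(1-\Delta)^{-1}(\Phi D)=O(\kappa^2).\tag{A5}
$$

All these maps are smooth, and the error estimates also hold for their first derivatives in $D$.

The left side of (A5) and its derivative are norm-continuous on the closed parameter square. At $\theta=0$ this follows from $\|(R_\theta-1)\rho\|_\infty\lesssim\sqrt\theta\,\|\rho\|_{W^{1,\infty}}$. Elsewhere it follows from the continuity of $k$ in $L^1+L^\infty$. On $\Gamma$ the derivative is the identity plus a compact operator, and it is injective because $\Lambda$ has no kernel. The implicit function theorem and the compactness of $\Gamma$ give a unique nearby solution, with a uniform $\varepsilon$.

This solution is $C^1$ in $\omega$, because the norms $\|\cdot\|_\theta$ are locally equivalent for $\lambda>0$, and $\theta\equiv1$ for $\lambda=0$. The operator in (A1) is close, as a form, to $-\Delta+1+2\Phi$, whose lowest radial eigenvalue $0$ is isolated and nondegenerate. So $D$ is still a ground state and has no node. Regularity and decay follow from the radial ODEs, and (A3) gives (12).

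**The Hessian.** In (10), set $a=\mathcal Ax^2v/\kappa$, $\tilde w=\mathcal A\kappa^2y$ and $h=\kappa^2\sqrt\beta\,\chi$. Normalize so that $\|v\|_{H^1}^2+\|y\|_2^2+|\chi|_\theta^2=1$. Multiplication by $D$ or $\operatorname{div}D$ is uniformly bounded from $|\cdot|_\theta$ to $L^2$, by Sobolev's inequality when $\theta\ge\frac12$ and directly otherwise.

Both $e_1$ and $V_1$ then equal $\mathcal A^2x^2[Dv+O(\kappa)]$, with errors in $L^1\cap L^2$. The last term of (10) becomes $-\mathcal A^2\kappa\,[(1-\beta)\int\delta\rho\,G\,\delta\rho+O(\kappa)]$. The terms containing $h$ give $\mathcal A^2\kappa\,[|\chi|_\theta^2+2\sqrt\beta\int\chi\,\delta\rho+O(\kappa^2)]$. Completing the square,

$$
\frac{L}{\mathcal A^2\kappa}=\|y\|_2^2+\big|\chi+\sqrt\beta\,R_\theta\delta\rho\big|_\theta^2+\Lambda[v]+O(\kappa),\qquad\frac{\kappa\,\delta Q}{\mathcal A^2}=\delta\mathcal N+O(\kappa).\tag{A6}
$$

The shift of $\chi$ is a uniformly bounded and uniformly invertible change of variables. The form $\Lambda$ is norm-continuous in $(D,\theta,\beta)$, since $\delta\rho\in H^1\cap L^1$. Index and invertibility are stable under small perturbations. So are coercivity and the existence of a negative direction on a slightly tilted hyperplane. This proves Proposition 1.

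**Growth rate.** In region (b), approximate the negative direction of Lemma 3 by a smooth $v$ with compact support in $x>0$. Take $y=0$ and $\chi=-\sqrt\beta\,\delta\rho$, and adjust $v$ slightly so that $\delta Q=0$. The square in (A6) is then $O(\theta)$. Hence $-L\gtrsim\mathcal A^2\kappa$, while $I\lesssim\mathcal A^2\kappa^{-3}$. The variational principle for (11) gives $\gamma^2\ge-L/I\gtrsim\kappa^4$.

## References

[1] R. Brito, V. Cardoso, C. Herdeiro and E. Radu, Phys. Lett. B **752**, 291 (2016).

[2] K. Clough, T. Helfer, H. Witek and E. Berti, Phys. Rev. Lett. **129**, 151102 (2022); A. Coates and F. Ramazanoğlu, *ibid.* **129**, 151103 (2022).

[3] C. Herdeiro, E. Radu and E. dos Santos Costa Filho, JCAP **05** (2023) 022, arXiv:2301.04172.

[4] M. Brito, C. Herdeiro, N. Sanchis-Gual, E. dos Santos Costa Filho and M. Zilhão, arXiv:2404.08740.

[5] N. Santos, C. Benone and C. Herdeiro, JCAP **06** (2024) 068, arXiv:2404.07257.

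[6] E. Chávez Nambo *et al.*, arXiv:2512.04376.

[7] A. Diez-Tejedor *et al.*, arXiv:2606.13785.

[8] E. Chávez Nambo and O. Sarbach, arXiv:2605.27529.

[9] P.-H. Chavanis, Phys. Rev. D **84**, 043531 (2011); **98**, 023009 (2018).

[10] T. D. Lee and Y. Pang, Nucl. Phys. B **315**, 477 (1989); M. Gleiser and R. Watkins, *ibid.* **319**, 733 (1989).

[11] N. Vakhitov and A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973); R. Friedberg, T. D. Lee and A. Sirlin, Phys. Rev. D **13**, 2739 (1976); M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[12] Z. Lin and C. Zeng, Commun. Pure Appl. Math. **75**, 2511 (2022); M. Hadžić and Z. Lin, Commun. Math. Phys. **387**, 729 (2021).

[13] S. Rota Nodari, Ann. Henri Poincaré **10**, 1377 (2010); D. Stuart, J. Math. Phys. **51**, 032501 (2010).

[14] B. Berger, D. Chitre, V. Moncrief and Y. Nutku, Phys. Rev. D **5**, 2467 (1972); W. Unruh, *ibid.* **14**, 870 (1976).

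[15] W. Strauss, Commun. Math. Phys. **55**, 149 (1977).

[16] E. Yanagida, Arch. Ration. Mech. Anal. **115**, 257 (1991); N. Shioji and K. Watanabe, Calc. Var. Partial Differ. Equ. **55**, 32 (2016).

[17] C. Herdeiro, E. Radu, N. Sanchis-Gual, N. Santos and E. dos Santos Costa Filho, arXiv:2311.14800.
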